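\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\kZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kG}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Ising model on random planar maps: arbitrary fields and Lee--Yang zeros]{Ising model with external magnetic field on random planar maps: Arbitrary fields and Lee--Yang zeros}
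\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behavior of the partition function of the Ising model on tetravalent planar maps for every temperature and every real magnetic field. This was previously known for weak fields. In the ferromagnetic regime we also treat every complex field, and we prove a Lee--Yang theorem: for each size, the partition function summed over all maps has its zeros on the unit circle. This property was observed for small sizes by Staudacher in 1990. Finally, we compute the scaling limit of the partition function in the critical window, and deduce a non-Gaussian limit law for the total spin at scale $n^{5/6}$.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a random planar map is one of the few models of statistical physics in dimension two that can be solved in a magnetic field. Kazakov \cite{Kazakov} solved it at zero field with a two-matrix integral, and Boulatov and Kazakov \cite{BK} added the field and predicted the critical exponents. Combinatorial solutions were later given by Bousquet-M\'elou and Schaeffer \cite{BMS}, by Bouttier, Di Francesco and Guitter \cite{BDG}, and by Albenque, M\'enard and Tokka \cite{AMT}. The phase transition at zero field is studied in \cite{BBM,AMS,CT}.

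In the presence of a field, Duits, Hayford and Lee \cite{DHL} analyzed the matrix integral itself. In the ferromagnetic regime they proved the formula of Boulatov and Kazakov for its planar limit and parametrized its critical surface; the multicritical point is the subject of \cite{DHL2}. For maps of a fixed size, Tokka \cite{Tokka} obtained the asymptotic behavior of the partition function in a weak field and derived the critical exponents. He conjectured that his asymptotic result holds for all fields.

We prove this conjecture. We then go to complex fields, where the main difficulty is to locate the zeros of the partition function, and we describe the crossover at the critical point. No proof relies on computer algebra.

\subsection*{Ising model on tetravalent planar maps}

Let $\kT_n$ be the set of rooted tetravalent planar maps with $n$ vertices, with a spin $\oplus$ or $\ominus$ on each vertex and the spin $\oplus$ on the root vertex. Write $m(\mathfrak m,\sigma)$ for the number of edges whose ends have the same spin, and $\sigma_\oplus$, $\sigma_\ominus$ for the numbers of spins of each sign. We study
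\[
\kZ_n(\nu,c)\coloneqq\sum_{(\mathfrak m,\sigma)\in\kT_n}\nu^{m(\mathfrak m,\sigma)}c^{\sigma_\oplus-\sigma_\ominus}
\qquad\text{and}\qquad
\hZ_n(\nu,c)\coloneqq\kZ_n(\nu,c)+\kZ_n(\nu,1/c).
\]
The first partition function is that of \cite{Tokka}, and the second is the same sum with a free root spin. The magnetic field is $\log c$, and the model is ferromagnetic when $\nu>1$. Throughout the paper,
\[
D\coloneqq\nu^2-1,\qquad C\coloneqq\frac{c+c^{-1}}2,
\]
and $\psi$ is the rational function
\begin{equation}\label{eq:psi}
\psi(s)\coloneqq\frac{s\left(1-6\nu^2Cs+3D(3\nu^2+7)s^2-135D^3s^4+243D^5s^6\right)}{(1-9D^2s^2)^2}.
\end{equation}
Theorem~1 of \cite{Tokka} gives the exponents below for $|c-1|\leq\varepsilon_\nu$, where $\varepsilon_\nu>0$ is not explicit. Our first result covers all parameters.

\begin{theo}\label{theo:real}
Let $\nu>0$ and $c>0$. The function $\psi'$ has a smallest positive zero $s_0$. Set $\mu_{\nu,c}\coloneqq\psi(s_0)$. As $n\to\infty$,
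\[
\kZ_n(\nu,c)\sim
\begin{dcases}
\frac{20^{1/3}}{3\,\Gamma(2/3)}\left(\frac{405}2\right)^{n}n^{-7/3}&\text{if }(\nu,c)=(4,1),\\
(1+M_{\nu,c})\sqrt{\frac{2\mu_{\nu,c}}{\pi s_0^2\,|\psi''(s_0)|}}\;\mu_{\nu,c}^{-n}\,n^{-5/2}&\text{otherwise.}
\end{dcases}
\]
Here $M_{\nu,1}\coloneqq0$, and for $c\neq1$,
\[
M_{\nu,c}\coloneqq\frac{3\nu^2(c-c^{-1})s_0^2}{\mu_{\nu,c}(1-9D^2s_0^2)^2}\in(-1,1).
\]
\end{theo}

In particular there is no phase transition in a non-zero field, however strong, and this includes the antiferromagnetic regime.

\begin{coro}\label{coro:free}
For all $\nu,c>0$, the free energy $\lim_n\frac1n\log\kZ_n(\nu,c)$ exists and equals $-\log\mu_{\nu,c}$. Outside the half-line $\{\nu\geq4,\ c=1\}$ it is real analytic, and the magnetization $\frac1nc\partial_c\log\kZ_n(\nu,c)$ converges to $M_{\nu,c}$.
\end{coro}

\subsection*{Lee--Yang zeros}

By the theorem of Lee and Yang \cite{LY}, the ferromagnetic partition function of a fixed graph vanishes only when $|c|=1$. This property is not preserved by sums, so it says nothing about $\hZ_n$. Nevertheless, Staudacher \cite{Staudacher} observed that the zeros of $\hZ_n$ lie on the unit circle for $n\leq6$. Ambj{\o}rn, Anagnostopoulos and Magnea \cite{AAM} extended the computation to $n\leq14$ and pointed out that a proof was missing; see also \cite{AAD}. To our knowledge the question has remained open. For regular graphs without the planarity constraint, the accumulation of zeros is studied in \cite{Wiesmann}.

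Since $\hZ_n$ is invariant under $c\mapsto1/c$, we can write $\hZ_n(\nu,c)=P_n(C)$, where $P_n$ is a polynomial of degree $n$ depending on $\nu$. The unit circle corresponds to $C\in[-1,1]$. For $\nu\geq4$ set $C_\nu\coloneqq1$. For $1<\nu<4$ let $C_\nu$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:edge}
\left(\frac{1+C_\nu}2\right)^{1/5}+\left(\frac{1-C_\nu}2\right)^{1/5}=\left(\frac4\nu\right)^{2/5}.
\end{equation}

\begin{theo}\label{theo:LY}
Let $\nu>1$. For every $n\geq1$, the polynomial $P_n$ has $n$ simple zeros in $(-C_\nu,C_\nu)$. Hence all the zeros of $c\mapsto\hZ_n(\nu,c)$ lie on the unit circle. Moreover, there is a decreasing analytic bijection $\theta:(-C_\nu,C_\nu)\to(0,\pi)$ such that, for all $n\geq1$ and $|C|<C_\nu$,
\begin{equation}\label{eq:count}
\left|\#\{x>C:P_n(x)=0\}-\frac{n\,\theta(C)}\pi\right|\leq2.
\end{equation}
For $\nu=1$ the zeros are $c=\pm i$. For $0<\nu<1$ and every $n\geq2$, some zero is off the unit circle.
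\end{theo}

The function $\theta$ is the argument of a critical value of $\psi$. The idea of the proof is that $P_n(C)$ has a known sign whenever $\cos\theta(C)$ is a critical point of the $n$-th Legendre polynomial.

Theorem~\ref{theo:LY} allows us to extend the asymptotic result to complex fields.

\begin{theo}\label{theo:complex}
Let $\nu>1$, and let $\varpi\coloneqq-d\theta/\pi$, a probability measure on $[-C_\nu,C_\nu]$. As $n\to\infty$, the following hold.
\begin{enumerate}
\item Locally uniformly for $C\in\bC\setminus[-C_\nu,C_\nu]$,
\[
P_n(C)\sim K(C)\,\mu(C)^{-n}n^{-5/2},\qquad\text{with}\quad\frac1{\mu(C)}\coloneqq24\nu^2\exp\int\log(C-x)\,\varpi(dx),
\]
where $K$ is holomorphic and does not vanish.
\item For $C\in(-C_\nu,C_\nu)$, there are $K,\rho>0$ and $\varphi\in\R$ such that
\[
P_n(C)=\rho^{-n}n^{-5/2}\big(K\cos(n\theta(C)+\varphi)+o(1)\big).
\]
\item If $\nu<4$, there are $K,\rho>0$ such that $P_n(\pm C_\nu)\sim(\pm1)^nK\rho^{-n}n^{-7/3}$.
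\end{enumerate}
\end{theo}

The remaining case, $\nu\geq4$ and $C=\pm1$, is covered by Theorem~\ref{theo:real} and parity. Point (3) is the edge singularity predicted in \cite{Staudacher}. For $\nu<1$ we determine the asymptotic behavior for real fields only.

\subsection*{Critical window}

Our last result describes the passage between the two cases of Theorem~\ref{theo:real}. Let $p$ be the density of the spectrally positive $3/2$-stable law normalized by
\[
\int_\R e^{-\lambda y}p(y)\,dy=\exp\left(\tfrac{16}5\lambda^{3/2}\right),\qquad\Re\lambda\geq0.
\]
Up to a linear change of variable, this is the map-Airy density of \cite{BFSS}. Define
\[
\Phi(\tau,\eta)\coloneqq\sqrt{\frac{10}{3\pi}}\int_\R e^{\eta x}\,p\left(\frac{3\tau}5-\frac{5x^2}6\right)dx.
\]

\begin{theo}\label{theo:window}
Fix $\tau\in\R$ and set $\nu_n\coloneqq4+\tau n^{-1/3}$. Locally uniformly in $\eta\in\bC$,
\[
n^{7/3}\left(\frac{3\nu_n^2-8}{36(\nu_n^2-1)^2}\right)^{n}\kZ_n\big(\nu_n,e^{\eta n^{-5/6}}\big)\longrightarrow\Phi(\tau,\eta),
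\]
and the same holds for $\hZ_n/2$. As a consequence:
\begin{enumerate}
\item Under the Ising measure on $\kT_n$ with parameters $(\nu_n,1)$, the variable $n^{-5/6}(\sigma_\oplus-\sigma_\ominus)$ converges in distribution, with all its moments, to the law with density proportional to $p(3\tau/5-5x^2/6)$.
\item The function $\Phi(\tau,\cdot)$ has infinitely many zeros, all purely imaginary. They are the limits of the zeros of $\eta\mapsto\hZ_n(\nu_n,e^{\eta n^{-5/6}})$.
\end{enumerate}
\end{theo}

Point (2) proves the finite-size scaling of the first Lee--Yang zeros that was tested numerically in \cite{AAM}.

\subsection*{Organization of the paper}

Section~\ref{sect:prelim} recalls the exact solution in the form that we need. Section~\ref{sect:real} deals with real fields, Section~\ref{sect:complex} with complex fields, and Section~\ref{sect:window} with the critical window.

\section{Preliminaries}\label{sect:prelim}

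\subsection{Planar maps with spins: definitions and rooting}

Planar maps are connected, may have loops and multiple edges, and are considered up to orientation-preserving homeomorphism of the sphere. A map is rooted by choosing a half-edge, and the root vertex is the vertex of this half-edge. A tetravalent planar map with $n$ vertices has $2n$ edges and $n+2$ faces.

An unrooted map with spins that has $a$ automorphisms admits $4n/a$ rootings, of which $4\sigma_\oplus/a$ have a positive root spin. Since $2\sigma_\oplus=n+\sigma_\oplus-\sigma_\ominus$, we get
\begin{equation}\label{eq:root}
\kZ_n=\frac12\left(\hZ_n+\frac1n\,c\partial_c\hZ_n\right).
\end{equation}
We can therefore work with $\hZ_n=P_n(C)$. The exponents of $c$ have the parity of $n$, so $P_n(-C)=(-1)^nP_n(C)$. The leading coefficient of $P_n$ comes from the configurations with all spins equal. By Tutte's formula \cite{Tutte} for the number of rooted tetravalent planar maps, it is
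\begin{equation}\label{eq:lead}
(2\nu^2)^n\,\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}n\sim\frac2{\sqrt\pi}\,(24\nu^2)^n\,n^{-5/2}.
\end{equation}

\subsection{Planar maps with spins: Lagrangian parametrization}

Set $A\coloneqq(C+1)/2$ and $B\coloneqq(C-1)/2$, and define
\begin{equation}\label{eq:g}
g(u)\coloneqq\nu^2\,\frac{u(1-2Cu+u^2)}{(1-u^2)^2}-u+\frac{u^3}3=\nu^2\left(\frac{Au}{(1+u)^2}-\frac{Bu}{(1-u)^2}\right)-u+\frac{u^3}3.
\end{equation}
Reducing to a common denominator gives $g(3Ds)=3D^2\psi(s)$. The advantage of this form is that the derivative factorizes:
\begin{equation}\label{eq:gprime}
g'(u)=(1-u^2)\big(f(u)-1\big),\qquad f(u)\coloneqq\nu^2\left(\frac A{(1+u)^4}-\frac B{(1-u)^4}\right).
\end{equation}

Let $S(t)=t+O(t^2)$ be the power series such that $\psi(S(t))=t$. Up to scaling, it is the series $S$ of \cite{Tokka,AMT}. The next identity is the formula of Boulatov and Kazakov \cite{BK}, see also \cite[Section~2.1]{DHL}, read coefficient by coefficient. We include their argument, at the level of formal power series, to fix the normalizations.

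\begin{prop}\label{prop:BK}
We have
\[
\log\frac{S(t)}t=\sum_{n\geq1}\frac{(n+1)(n+2)}{4n}\,\hZ_n(\nu,c)\,t^n.
\]
\end{prop}

\begin{proof}
The coefficients on both sides are polynomials in $\nu$ and $C$, so we may assume $\nu>1$ and $c>0$. Let $X,Y$ be Hermitian $N\times N$ matrices with joint density proportional to $\exp(-\tr(\nu X^2+\nu Y^2-2XY)/2D)$. The covariances $XX$, $YY$, $XY$ have weights $\nu$, $\nu$, $1$. Consider the formal series in $t$
\[
I_N\coloneqq\mathbb E\exp\left(\tfrac t4\tr(cX^4+c^{-1}Y^4)\right).
\]
By Wick's formula \cite[Chapter~3]{LZ}, $4n[t^n]\log I_N$ is the sum of $N^{\#\text{faces}}\nu^mc^{\sigma_\oplus-\sigma_\ominus}$ over rooted tetravalent maps of any genus with $n$ vertices and free spins. It is thus a polynomial in $N$ with leading term $\hZ_nN^{n+2}$.

For polynomials $P,Q$, define the formal series
\[
\langle P,Q\rangle\coloneqq\iint_{\R^2}P(x)Q(y)\exp\left(-\frac{\nu x^2+\nu y^2-2xy}{2D}+\frac t4(cx^4+c^{-1}y^4)\right)dx\,dy.
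\]
Let $p_k,q_k$ be the monic polynomials of degree $k$ with $\langle p_j,q_k\rangle=h_k\mathbf 1_{j=k}$. At $t=0$ they are Hermite polynomials and $h_k=k!\,h_0$. Mehta's formula \cite{Mehta} states that $I_N=\prod_{k<N}h_k(t)/h_k(0)$. Hence $R_k\coloneqq h_k/h_{k-1}$ satisfies $R_k/k=I_{k+1}I_{k-1}/I_k^2$. Replace $t$ by $t/k$ and let $k\to\infty$. Then, for each fixed $i$, the series $R_{k+i}/k$ converges coefficientwise to the series $R$ defined by
\[
\log R=\sum_{n\geq1}\frac{(n+1)(n+2)}{4n}\,\hZ_nt^n.
\]

It remains to show that $tR=S$. Integration by parts in $x$ gives
\[
\langle p_j,yq_k\rangle=\langle(\nu x-Dct\,x^3)p_j,q_k\rangle-D\langle p_j',q_k\rangle.
\]
This vanishes for $j<k-3$. By parity, $yq_k=q_{k+1}+b_kq_{k-1}+\tilde b_kq_{k-3}$, and similarly $xp_k=p_{k+1}+a_kp_{k-1}+\tilde a_kp_{k-3}$. Taking $j=k-3$, $k-1$ and $k+1$, and shifting the index in the last case, we obtain
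\begin{align*}
\tilde b_k&=-Dct\,R_kR_{k-1}R_{k-2},\\
b_k&=R_k\big(\nu-Dct\,(a_{k-1}+a_k+a_{k+1})\big),\\
Dk&=\nu a_k-R_k-Dct\,\big(\tilde a_k+\tilde a_{k+1}+\tilde a_{k+2}+a_k(a_{k-1}+a_k+a_{k+1})\big).
\end{align*}
The same equations hold with $a\leftrightarrow b$ and $c\leftrightarrow1/c$. Replace $t$ by $t/k$ again. By induction on the order in $t$, the first two equations and their symmetric versions show that $a_{k+i}/k$, $b_{k+i}/k$ and $\tilde a_{k+i}/k^2$ converge to series $a,b,\tilde a$ that do not depend on $i$. With $u\coloneqq3DtR$, the limits satisfy
\[
\tilde a=-DtR^3/c,\qquad a=\nu R-ub/c,\qquad b=\nu R-cua,\qquad D=\nu a-R-3Dct(\tilde a+a^2).
\]
Thus $a=\nu R(1-u/c)/(1-u^2)$ and $b=\nu R(1-cu)/(1-u^2)$. The last equation becomes $D=ab/R-R+Ru^2/3=R\,g(u)/u$. This means that $g(u)=3D^2t$, that is, $\psi(tR)=t$.
\end{proof}

For $\nu\neq1$, let $U(T)=T/D+O(T^2)$ be the inverse of $g$ near $0$. Then $U(3D^2t)=3DS(t)$, and Proposition~\ref{prop:BK} and Lagrange inversion give, for every $C\in\bC$,
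\begin{equation}\label{eq:lambda}
P_n(C)=\frac{4n\,(3D^2)^n}{(n+1)(n+2)}\,\lambda_n,\qquad\lambda_n\coloneqq[T^n]\log\frac{DU(T)}T=\frac1n\Res_{u=0}\frac{du}{u\,g(u)^n}.
\end{equation}

\section{Ising model with a real magnetic field: \texorpdfstring{$c>0$}{c>0}}\label{sect:real}

In this section $\nu,c>0$, so that $A>B\geq0$, and $B=0$ only if $c=1$. We first locate the critical points of $\psi$.

\begin{lemm}\label{lemm:crit}
The function $\psi'$ has a smallest positive zero $s_0$. The function $\psi$ is holomorphic at $s_0$ and in the disc $|s|<s_0$, and $\psi'$ does not vanish in this disc. We have $\psi''(s_0)<0$ unless $(\nu,c)=(4,1)$. Outside the half-line $\{\nu\geq4,\ c=1\}$, both $s_0$ and $\psi(s_0)$ are analytic functions of $(\nu,c)$.
\end{lemm}

\begin{proof}
For $\nu=1$ we have $\psi(s)=s-6Cs^2$ and $s_0=1/(12C)$. Assume $\nu\neq1$, so that $\psi'(s)=g'(u)/D$ with $u=3Ds$.

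On $(-1,1)$ we have $f'<0$, with $f(-1^+)=+\infty$ and $f(0)=\nu^2$. Moreover $f(1^-)$ equals $-\infty$ if $c\neq1$, and $\nu^2/16$ if $c=1$. Outside the half-line, $g'$ therefore has exactly one zero $u_0$ in $(-1,1)$. This zero is simple and has the sign of $D$. On the half-line, $g'>0$ on $(-1,1)$ and $g$ is holomorphic at $u_0\coloneqq1$, with $g'(1)=0$ and $g''(1)=2-\nu^2/8$. In all cases $s_0=u_0/(3D)$ is the smallest positive zero of $\psi'$, and it is simple unless $(\nu,c)=(4,1)$. Since $\psi'(0)=1$, we get $\psi''(s_0)<0$ when it is simple.

Now let $|u|<|u_0|$. We must show that $f(u)\neq1$. If $\nu>1$, then $u_0>0$ and
\[
\frac{\nu^2A}{|1+u|^4}>\frac{\nu^2A}{(1+u_0)^4}\geq1+\frac{\nu^2B}{(1-u_0)^4}\geq\left|1+\frac{\nu^2B}{(1-u)^4}\right|,
\]
where the terms containing $B$ are omitted if $B=0$. If $\nu<1$, then $u_0<0$, and
\[
f(u)=\nu^2\sum_{j\geq0}\binom{j+3}3\big(A-(-1)^jB\big)(-u)^j
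\]
has positive coefficients as a series in $-u$. Hence $|f(u)|<f(u_0)=1$.

Finally, outside the half-line, and also when $\nu=1$, the point $s_0$ is simple and is the only real zero of $\psi'$ with $|3Ds|<1$. In this region $\psi$ is analytic in $(s,\nu,c)$, so the implicit function theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:real} and Corollary~\ref{coro:free}]
Write $\mu=\mu_{\nu,c}$. By Proposition~\ref{prop:BK}, the coefficient $[t^n]S$ is positive for every $n\geq1$. The inverse of $\psi:[0,s_0)\to[0,\mu)$ continues $S$ analytically along $[0,\mu)$, and its derivative is unbounded at $\mu$. By Pringsheim's theorem, $S$ has radius of convergence $\mu$, and $S(\mu)=s_0$.

If $|t|=\mu$ and $t\neq\mu$, the positivity of the coefficients gives $|S(t)|<s_0$. Then $\psi'(S(t))\neq0$ by Lemma~\ref{lemm:crit}, so $S$ extends analytically across $t$. Together with the local inversion of $\psi$ at $s_0$, this shows that $S$ is analytic in a $\Delta$-domain at $\mu$, in the sense of \cite[Chapter~VI]{FS}. So is $\log(S/t)$, because $\psi(S)=t$ prevents $S$ from vanishing at $t\neq0$.

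If $(\nu,c)\neq(4,1)$, local inversion gives
\[
\log\frac{S(t)}t=\log\frac{s_0}\mu-\frac1{s_0}\sqrt{\frac{2\mu}{|\psi''(s_0)|}}\,(1-t/\mu)^{1/2}+O(1-t/\mu).
\]
The transfer theorem \cite[Theorem~VI.4]{FS} and Proposition~\ref{prop:BK} yield
\begin{equation}\label{eq:hatZ}
\hZ_n(\nu,c)\sim2\sqrt{\frac{2\mu}{\pi s_0^2\,|\psi''(s_0)|}}\;\mu^{-n}n^{-5/2}.
\end{equation}
If $(\nu,c)=(4,1)$, then $g(u)=\frac{10}3-\frac43(1-u)^3+O((1-u)^4)$ and $\mu=g(1)/(3D^2)=2/405$. The leading singular term of $\log(S/t)$ is now $-(5/2)^{1/3}(1-t/\mu)^{1/3}$, and
\[
\hZ_n(4,1)\sim\frac{4\,(5/2)^{1/3}}{3\,\Gamma(2/3)}\,\mu^{-n}n^{-7/3}.
\]
Since $\kZ_n(\nu,1)=\hZ_n(\nu,1)/2$, the theorem is proved for $c=1$.

The functions $h\mapsto\frac1n\log\hZ_n(\nu,e^h)$ are convex and converge to $-\log\mu_{\nu,e^h}$. Their derivatives therefore converge wherever the limit is differentiable, and in particular outside the half-line. There, using $\psi'(s_0)=0$ and \eqref{eq:psi},
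\[
\frac{c\partial_c\hZ_n}{n\hZ_n}\longrightarrow-c\partial_c\log\mu=-\frac{(c\partial_c\psi)(s_0)}\mu=M_{\nu,c}.
\]
By \eqref{eq:root}, the ratio $\kZ_n/\hZ_n$ tends to $(1+M_{\nu,c})/2$. Flipping the root spin changes the weight of a configuration by a factor that is bounded above and below independently of $n$. This ratio thus stays away from $0$ and $1$, which gives $|M_{\nu,c}|<1$. The theorem now follows from \eqref{eq:hatZ}. The corollary follows from the theorem, Lemma~\ref{lemm:crit}, and the same convexity argument applied to $\kZ_n$.
\end{proof}

\section{Ising model with a complex magnetic field}\label{sect:complex}

We assume $\nu>1$, except at the end of the proof of Theorem~\ref{theo:LY}. Let $\bH$ be the upper half-plane and $\bD^+\coloneqq\{u\in\bH:|u|<1\}$.

\subsection{A double cover of the half-plane}

For $C\in(-1,1)$ we have $A>0>B$, so $f$ is strictly convex on $(-1,1)$. Its minimum is attained when $(1+u)/(1-u)=(A/|B|)^{1/5}$, and equals
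\[
\frac{\nu^2}{16}\big(A^{1/5}+|B|^{1/5}\big)^5.
\]
As a function of $|C|\in[0,1)$, this quantity decreases from $\nu^2$ to $\nu^2/16$. By \eqref{eq:edge}, it exceeds $1$ exactly when $|C|<C_\nu$. In that case $g'>0$ on $(-1,1)$, and $g$ is a bijection from $(-1,1)$ to $\R$. Its inverse is the continuation of $U$ along the real line.

\begin{lemm}\label{lemm:cover}
Let $|C|<C_\nu$ and $\kG\coloneqq\{u\in\bD^+:\Im g(u)>0\}$.
\begin{enumerate}
\item The map $g:\kG\to\bH$ is proper of degree two. It has a unique critical point $u_*$, which is simple. We set $T_*\coloneqq g(u_*)$.
\item For $x\in\R$, the equation $g(u)=x$ has a unique solution $V(x)$ in $\bD^+$, which is simple.
\item The functions $U$ and $V$ continue to $\bH\setminus T_*[1,\infty)$ as the two inverse branches of $g:\kG\to\bH$. Moreover $U$ is holomorphic, with $|U|<1$, in $\Omega\coloneqq\bC\setminus\big(T_*[1,\infty)\cup\overline{T_*}[1,\infty)\big)$.
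\end{enumerate}
\end{lemm}

\begin{proof}
The functions $u/(1\pm u)^2$ are real on the unit circle, so
\[
\Im g(e^{i\alpha})=-\tfrac43\sin^3\alpha<0\qquad\text{for }0<\alpha<\pi.
\]
Moreover $g$ is real on $(-1,1)$ and has poles at $\pm1$. Thus no boundary point of $\bD^+$ is mapped into $\bH$, and $g:\kG\to\bH$ is proper. Near the poles, $g(u)\sim\nu^2|B|(1-u)^{-2}$ and $g(u)\sim-\nu^2A(1+u)^{-2}$. For large $y>0$, the equation $g(u)=iy$ therefore has exactly two solutions in $\bD^+$. They approach $1$ and $-1$ with $\arg(u-1)\to3\pi/4$ and $\arg(u+1)\to\pi/4$. So the degree is two.

If $\kG$ were disconnected, each of its two components would be mapped conformally onto $\bH$. One of the inverse maps would continue $U:\R\to(-1,1)$, which by reflection would be a bounded entire function. This is impossible, so $\kG$ is connected. It is simply connected by the minimum principle for $\Im g$. The Riemann--Hurwitz formula gives (1).

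Let $T\in\bH$ tend to $x\in\R$. Its two preimages can accumulate only at $U(x)$ or at solutions of $g(u)=x$ in $\bD^+$. The point $U(x)$ attracts exactly one of them, since $g'(U(x))>0$. A solution in $\bD^+$ of multiplicity $k$ attracts $k$ of them. This proves (2).

The domain $\bH\setminus T_*[1,\infty)$ is simply connected and contains no critical value, so there are two inverse branches on it. We have just seen that their boundary values on $\R$ are $U$ and $V$. Schwarz reflection extends $U$ to $\Omega$.
\end{proof}

For $|C|<C_\nu$ we define $\theta(C)\coloneqq\arg T_*\in(0,\pi)$.

\begin{lemm}\label{lemm:theta}
The function $\theta$ is real analytic, satisfies $\theta(-C)=\pi-\theta(C)$, and tends to $0$ as $C\uparrow C_\nu$.
\end{lemm}

\begin{proof}
Analyticity follows from the implicit function theorem and the uniqueness of $u_*$. Changing $C$ into $-C$ changes $g(u)$ into $-g(-u)$, and hence $T_*$ into $-\overline{T_*}$.

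Let $\theta'\coloneqq\min(\theta,\pi/2)$. For $x>0$, the disc of center $x$ and radius $x\sin\theta'$ lies in $\Omega$. Cauchy's inequality gives $U'(x)\leq1/(x\sin\theta')$, that is,
\[
\sin\theta'\leq g'(u)/g(u)\qquad\text{for all }u\in(0,1).
\]
Let $C\uparrow C_\nu$ with $u$ fixed. It is then enough to check that the infimum of $g'/g$ on $(0,1)$ is zero when $C=C_\nu$. If $\nu<4$, then $g'$ vanishes at the minimizer of $f$, which lies in $(0,1)$. If $\nu\geq4$, then $g'(1)=0$ and $g(1)>0$.
\end{proof}

\subsection{The sign of the partition function}

Let $L_n$ be the Legendre polynomials, defined by $(1-2\xi z+z^2)^{-1/2}=\sum_nL_n(\xi)z^n$. The following lemma is the key step.

\begin{lemm}\label{lemm:sign}
Let $n\geq2$, $|C|<C_\nu$ and $\xi\coloneqq\cos\theta(C)$. If $L_n'(\xi)=0$, then $P_n(C)L_n(\xi)>0$.
\end{lemm}

\begin{proof}
Let $y(T)\coloneqq\sqrt{(1-T/T_*)(1-T/\overline{T_*})}$, chosen holomorphic in $\Omega$ and positive on $\R$. Let $y_n$ be its Taylor polynomial of degree $n$ at $0$, and let $r\coloneqq1-y_n/y$. We first express $\lambda_n$ as an integral of $r$ on the real line, and then find the sign of the integrand.

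On $\bH\setminus T_*[1,\infty)$, set $\ell_1\coloneqq\log U-\log T$ and $\ell_2\coloneqq\log V-\log T$, with principal logarithms. Crossing the slit exchanges $\ell_1$ and $\ell_2$ and changes the sign of $y$. Also $\ell_1-\ell_2=O(|T-T_*|^{1/2})$ near $T_*$. Therefore
\[
H(T)\coloneqq\frac1{T^{n+1}}\left(\ell_1+\ell_2+y_n\,\frac{\ell_1-\ell_2}y\right)=\frac{2\ell_1+r\,(\ell_2-\ell_1)}{T^{n+1}}
\]
is holomorphic in $\bH$, and continuous up to $\R\setminus\{0\}$. As $T\to\infty$, the points $U$ and $V$ approach $\{-1,1\}$, and the first expression gives $H(T)=O(|T|^{-2}\log|T|)$. As $T\to0$ we have $r=O(T^{n+1})$, and the second expression gives $H(T)=2\ell_1T^{-n-1}+O(\log\frac1{|T|})$.

The function $\ell_1$ is real on $\R$ and analytic at $0$, and its $n$-th Taylor coefficient is $\lambda_n$. On $\R\setminus\{0\}$, the imaginary part of $\ell_2$ is
\[
\omega(x)\coloneqq\arg V(x)-\pi\mathbf 1_{x<0}.
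\]
Since $V(x)\in\bH$, this is a bounded function with $x\,\omega(x)>0$.

By Cauchy's theorem, the integral of $H$ over $\R\setminus[-\varepsilon,\varepsilon]$ equals its integral over the upper half-circle from $\varepsilon$ to $-\varepsilon$. On this half-circle, a monomial $T^j$ has a real integral unless $j=-1$, in which case the integral is $i\pi$. Taking imaginary parts and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:disp}
2\pi\lambda_n=\int_\R\omega(x)\,\frac{r(x)}{x^{n+1}}\,dx.
\end{equation}

Now use the variable $z\coloneqq T/|T_*|$, with primes denoting derivatives in $z$. We have $y=(1-2\xi z+z^2)^{1/2}=\sum_j\delta_jz^j$. Note that $\partial_\xi y=-z/y$, and that $y=1-z$ near $0$ when $\xi=1$. Together with Legendre's differential equation, this gives
\[
\delta_{n+1}=\int_\xi^1L_n=\frac{1-\xi^2}{n(n+1)}\,\frac{dL_n}{d\xi}(\xi)=0.
\]
Extracting the coefficient of $z^n$ in $y-(z-\xi)y'=(1-\xi^2)/y$ then gives $-(n-1)\delta_n=(1-\xi^2)L_n(\xi)$. Next,
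\[
r'=-\frac{(1-2\xi z+z^2)\,y_n'-(z-\xi)\,y_n}{y^3}.
\]
The numerator is a polynomial of degree at most $n+1$, and its coefficient of $z^{n+1}$ is $(n-1)\delta_n$. It is also $O(z^{n+1})$, because $\delta_{n+1}=0$ implies $r=O(z^{n+2})$. Hence
\[
r=(1-\xi^2)L_n(\xi)\int_0^z\frac{\zeta^{n+1}\,d\zeta}{(1-2\xi\zeta+\zeta^2)^{3/2}}.
\]
The zeros of $L_n$ are simple, so $L_n(\xi)\neq0$, and $r(x)/x^{n+1}$ has the sign of $xL_n(\xi)$. The integrand in \eqref{eq:disp} thus has the sign of $L_n(\xi)$ for every $x\neq0$. We conclude with \eqref{eq:lambda}.
\end{proof}

We also need the sign at the end of the interval.

\begin{lemm}\label{lemm:edge}
We have $P_n(C_\nu)>0$ for every $n\geq1$. If $\nu<4$, then $P_n(C_\nu)\sim K\rho^{-n}n^{-7/3}$ for some $K,\rho>0$.
\end{lemm}

\begin{proof}
For $\nu\geq4$ we have $P_n(C_\nu)=\hZ_n(\nu,1)>0$. Assume $\nu<4$. For $C=C_\nu$, the function $g$ is still increasing on $(-1,1)$, and $g'$ has a unique zero $u_e$ there. This zero is positive and $g'''(u_e)>0$. The real inverse $U$ is analytic on $(-\infty,T_e)$, where $T_e\coloneqq g(u_e)>0$.

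Let $C\uparrow C_\nu$. By Lemmas~\ref{lemm:cover} and~\ref{lemm:theta}, the corresponding functions $U$ are eventually holomorphic near any compact subset of $\bC\setminus[0,\infty)$, and they are bounded by $1$. They converge on the negative axis, and hence locally uniformly on $\bC\setminus[0,\infty)$ by Vitali's theorem. It follows that, for $C=C_\nu$, the function $U$ is holomorphic in $\bC\setminus[T_e,\infty)$ and maps $\bH$ into $\bH$.

The harmonic function $\arg U(T)-\arg T$ is bounded in $\bH$, so it is the Poisson integral of its boundary values. These vanish on $(-\infty,T_e)$, and equal $\alpha(x)\coloneqq\arg U(x+i0)\in[0,\pi]$ almost everywhere on $(T_e,\infty)$. Consequently
\[
\log\frac{U(T)}T=\mathrm{const}+\frac1\pi\int_{T_e}^\infty\left(\frac1{x-T}-\frac1x\right)\alpha(x)\,dx,\qquad\lambda_n=\frac1\pi\int_{T_e}^\infty\frac{\alpha(x)}{x^{n+1}}\,dx.
\]
Near $T_e$ we have $U(T)-u_e\sim-\big(6(T_e-T)/g'''(u_e)\big)^{1/3}$. Thus $\alpha(x)\sim K'(x-T_e)^{1/3}$ as $x\downarrow T_e$, with $K'>0$. So $\lambda_n$ is positive, and it is equivalent to a positive multiple of $T_e^{-n}n^{-4/3}$. We conclude with \eqref{eq:lambda}.
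\end{proof}

\subsection{Zeros and asymptotic behavior}

\begin{proof}[Proof of Theorem~\ref{theo:LY}]
Let $\cos\theta_1,\dots,\cos\theta_{n-1}$ be the critical points of $L_n$, with
\[
0\eqqcolon\theta_0<\theta_1<\dots<\theta_{n-1}<\theta_n\coloneqq\pi.
\]
The sign of $L_n(\cos\theta_j)$ is $(-1)^j$. By Lemma~\ref{lemm:theta} and the intermediate value theorem, there are points
\[
C_\nu=x_0>x_1>\dots>x_{n-1}>x_n=-C_\nu
\]
with $\theta(x_j)=\theta_j$ for $0<j<n$. By Lemmas~\ref{lemm:sign} and~\ref{lemm:edge} and by parity, $(-1)^jP_n(x_j)>0$ for $0\leq j\leq n$. Since $P_n$ has degree $n$, it has exactly one zero in each interval $(x_j,x_{j-1})$. This zero is simple and there are no others.

The zeros $\cos\varphi_j$ of $L_n$, ordered by increasing $\varphi_j\in(0,\pi)$, satisfy Bruns' inequalities \cite[Theorem~6.21.2]{Szego}:
\[
\frac{j-1/2}{n+1/2}\,\pi<\varphi_j<\frac j{n+1/2}\,\pi.
\]
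As $\varphi_j<\theta_j<\varphi_{j+1}$ for $0<j<n$, we get
\begin{equation}\label{eq:bruns}
|\theta_j-j\pi/n|\leq\pi/n\qquad\text{for }0\leq j\leq n.
\end{equation}

Suppose that $\theta(C')<\theta(C'')$ for some $C'<C''$. For large $n$, two consecutive angles $\theta_j,\theta_{j+1}$ lie strictly between these values, by \eqref{eq:bruns}. As $C$ decreases from $C_\nu$ to $-C_\nu$, the function $\theta$ then takes successively the values $\theta_1,\dots,\theta_{j+1},\theta_j,\theta_{j+1},\dots,\theta_{n-1}$. This gives $n+2$ sign changes of $P_n$, which is impossible. So $\theta$ is non-increasing. Being analytic and not constant, it is a decreasing bijection onto $(0,\pi)$.

If $\theta_j\leq\theta(C)<\theta_{j+1}$, then the number of zeros larger than $C$ is $j$ or $j+1$, while $n\theta(C)/\pi\in[j-1,j+2]$ by \eqref{eq:bruns}. This proves \eqref{eq:count}.

For $\nu=1$, the polynomial $P_n$ is a multiple of $C^n$. Finally let $\nu<1$. By \eqref{eq:g}, with $u=3Ds$,
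\[
\frac{\psi(s)}s=1+\frac1D\left(\frac{u^2}3+\nu^2\sum_{j\geq1}(2j+1)u^{2j}-2\nu^2C\sum_{j\geq0}(j+1)u^{2j+1}\right).
\]
Since $D<0$, each term after the first is a negative multiple of $s^{2j}$ or of $Cs^{2j+1}$. By Lagrange inversion, $P_n$ is a positive multiple of $[s^n](s/\psi(s))^n$. For $n\geq2$, the coefficients of $C^n$ and $C^{n-2}$ in $P_n$ are therefore positive, while that of $C^{n-1}$ is zero. The squares of the zeros of $P_n$ then have a negative sum, so these zeros are not all real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:complex}]
Let $C\notin[-C_\nu,C_\nu]$, and choose a continuous determination of $x\mapsto\log(C-x)$ on this segment. The value of $\mu(C)$ does not depend on the choice, because $\varpi$ has mass one. By \eqref{eq:count} and integration by parts,
\[
\Bigg|\sum_{x:\,P_n(x)=0}\log(C-x)-n\int\log(C-x)\,\varpi(dx)\Bigg|\leq2\int_{-C_\nu}^{C_\nu}\frac{dx}{|C-x|}.
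\]
Together with \eqref{eq:lead}, this shows that the holomorphic functions $n^{5/2}\mu(C)^nP_n(C)$ are locally bounded and locally bounded away from $0$, uniformly in $n$. For real $C>1$, comparison with \eqref{eq:hatZ} forces $\mu(C)=\mu_{\nu,c}$, and shows that they converge. Vitali's theorem gives (1).

For $|C|<C_\nu$, the function $\log(U/T)$ is holomorphic in $\Omega$. Since $u_*$ is a simple critical point and $u_*\neq0$, this function has conjugate square-root singularities at $T_*$ and $\overline{T_*}$, with non-zero coefficients. The transfer theorem for several singularities \cite[Theorem~VI.5]{FS} gives $\lambda_n=n^{-3/2}\big(\Re(K'T_*^{-n})+o(|T_*|^{-n})\big)$ with $K'\neq0$. By \eqref{eq:lambda}, this is (2) with $\rho=|T_*|/(3D^2)$. Point (3) is Lemma~\ref{lemm:edge} together with parity.
\end{proof}

\section{Ising model in the critical window}\label{sect:window}

We evaluate the residue in \eqref{eq:lambda} in the variable $w=(1-u)/(1+u)$. Writing $G(w)\coloneqq g(u)$, Equation~\eqref{eq:g} becomes
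\[
G(w)=\frac{\nu^2}4\left(C-Aw^2-\frac B{w^2}\right)+E(w),\qquad E(w)\coloneqq\frac23-\frac4{(1+w)^2}+\frac8{3(1+w)^3}.
\]
Near $w=0$ we have $E(w)=-\frac23+4w^2-\frac{32}3w^3+O(w^4)$. The next lemma controls $G$ on vertical lines.

\begin{lemm}\label{lemm:vertical}
For $C\geq1$, $a>0$ and $b\in\R$,
\[
\Re G(a+ib)\geq G(a)+\left(\frac{\nu^2}4-\frac4{(1+a)^4}\right)b^2.
\]
\end{lemm}

\begin{proof}
With $w=a+ib$, we have $\Re(-Aw^2)\geq-Aa^2+b^2$ and $\Re(-B/w^2)\geq-B/a^2$. Set $q\coloneqq b^2/(1+a)^2$. Then
\begin{align*}
\Re E(a+ib)-E(a)&=\frac{4q(3+q)}{(1+a)^2(1+q)^2}-\frac{8q(6+3q+q^2)}{3(1+a)^3(1+q)^3}\\
&\geq\frac{4q}{3(1+a)^2}\cdot\frac{q^2+6q-3}{(1+q)^3}\geq-\frac{4q}{(1+a)^2},
\end{align*}
where the first inequality uses $(1+a)^3\geq(1+a)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:window}]
Assume first that $\eta$ is real. Take $\nu=\nu_n$ and $c=e^{\eta n^{-5/6}}$, and let $g_0\coloneqq\nu^2/4-2/3$, which tends to $10/3$. We have $B\sim\eta^2n^{-5/3}/4$, $A=1+B$ and $C=1+2B$. Hence, for fixed $v\neq0$,
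\begin{equation}\label{eq:local}
n\big(G(vn^{-1/3})-g_0\big)\longrightarrow-\frac{32}3v^3-2\tau v^2-\frac{\eta^2}{v^2}.
\end{equation}
Fix $\kappa\geq1+|\tau|$ and let $a\coloneqq\kappa n^{-1/3}$. Then $G(a)=g_0+O(1/n)$, and $\nu^2/4-4/(1+a)^4\sim(2\tau+16\kappa)n^{-1/3}$. For large $n$, Lemma~\ref{lemm:vertical} gives
\begin{equation}\label{eq:lower}
\Re G\big((\kappa+ib)n^{-1/3}\big)\geq G(a)+b^2/n>0\qquad\text{for all }b\in\R.
\end{equation}

The function $G$ is holomorphic in $\Re w\geq a$, has positive real part on $\Re w=a$, and is equivalent to $-\nu^2Aw^2/4$ at infinity. By the argument principle it has exactly one zero in $\Re w>a$, which must be $w=1$. Since $du/u=2\,dw/(w^2-1)$, Equation~\eqref{eq:lambda} becomes
\[
\hZ_n=\frac{4\,(3D^2)^n}{(n+1)(n+2)}\cdot\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}\frac{2\,dw}{(1-w^2)\,G(w)^n}.
\]
Put $w=vn^{-1/3}$ with $v=\kappa+ib$. On the line of integration $|1-w^2|\geq1-a^2$. By \eqref{eq:lower} and $G(a)\leq4$, we also have
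\[
|G(w)/g_0|^{-n}=O\big((1+b^2/4n)^{-n}\big)=O\big((1+b^2/4)^{-1}\big).
\]
Note that $g_0/(3D^2)=(3\nu^2-8)/(36D^2)$. Dominated convergence and \eqref{eq:local} give
\begin{equation}\label{eq:limit}
n^{7/3}\left(\frac{3\nu^2-8}{36D^2}\right)^n\frac{\hZ_n}2\longrightarrow\frac4{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}\exp\left(\frac{16}5v^3+\frac{3\tau}5v^2+\frac{3\eta^2}{10v^2}\right)dv.
\end{equation}

We now identify the right-hand side with $\Phi(\tau,\eta)$, for every $\eta\in\bC$. The line can be deformed into the contour $\mathcal C\coloneqq\kappa+e^{\pm i\pi/5}\R_+$. Indeed, for $v=\kappa+\varrho e^{i\varphi}$, the real part of the exponent is
\[
\tfrac{16}5\varrho^3\cos3\varphi+\tfrac35(16\kappa+\tau)\varrho^2\cos2\varphi+O(\varrho),
\]
which is at most $-\varepsilon\varrho^2$ for some $\varepsilon>0$, for large $\varrho$ and $\pi/5\leq|\varphi|\leq\pi/2$. On $\mathcal C$ we have $\Re v^2\geq\cos(2\pi/5)|v|^2$, and
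\[
\exp\left(\frac{3\eta^2}{10v^2}\right)=\sqrt{\frac5{6\pi}}\;v\int_\R\exp\left(\eta x-\frac56x^2v^2\right)dx.
\]
On the other hand, set $\lambda=v^2$ and move the contour to the imaginary axis. Fourier inversion then gives, for $y\in\R$,
\[
\frac1{2\pi i}\int_{\mathcal C}2v\exp\left(\frac{16}5v^3+yv^2\right)dv=\frac1{2\pi i}\int_{i\R}\exp\left(\frac{16}5\lambda^{3/2}+y\lambda\right)d\lambda=p(y).
\]
By Fubini's theorem, the right-hand side of \eqref{eq:limit} equals $\Phi(\tau,\eta)$.

The Laurent polynomial $\hZ_n$ has non-negative coefficients, so the left-hand side of \eqref{eq:limit} is locally bounded for $\eta\in\bC$, uniformly in $n$. By Vitali's theorem, the convergence holds locally uniformly in $\bC$, and so does that of the derivatives in $\eta$. Since $\frac1nc\partial_c=n^{-1/6}\partial_\eta$, Equation~\eqref{eq:root} shows that $\kZ_n$ has the same limit as $\hZ_n/2$.

The moment generating function of $n^{-5/6}(\sigma_\oplus-\sigma_\ominus)$ thus converges to $\Phi(\tau,\eta)/\Phi(\tau,0)$, which proves (1). By Hurwitz's theorem, the zeros of $\Phi(\tau,\cdot)$ are the limits of those of $\eta\mapsto\hZ_n(\nu_n,e^{\eta n^{-5/6}})$, and they are purely imaginary by Theorem~\ref{theo:LY}. Finally, taking $\kappa=|\eta|^{2/5}$ in the integral of \eqref{eq:limit} gives $|\Phi(\tau,\eta)|\leq\exp(O(|\eta|^{6/5}))$ for large $|\eta|$. So $\Phi(\tau,\cdot)$ is an entire function of $\eta^2$ of order less than one. It is not a polynomial, since it grows at least exponentially on $\R$. By Hadamard's theorem it has infinitely many zeros, which proves (2).
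\end{proof}

\end{document}
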